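\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cD}{{\mathcal D}}
\newcommand{\pa}{\partial}\newcommand{\al}{\alpha}
\newcommand{\SL}{{\mathfrak{sl}}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\lift}{\operatorname{lift}}

\begin{document}

\title{Kontsevich quantization of cones over hyperbolic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, to all orders and up to equivalence, the Kontsevich quantization
of every weighted homogeneous isolated complete intersection surface
singularity whose Jacobian bracket has positive degree. It is an algebra of
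automorphic pseudodifferential operators acting on $\kappa$-densities, where
$\kappa$ is an explicit function of the weights. For canonical cones of genus
$g=3,4,5$, we find $\kappa = \frac12\pm\frac{i}{\sqrt{g-1}}$. This disproves
and corrects a prediction of Enriquez and Odesskii, which corresponds to
$\kappa=0$. We also classify the even quantizations of these cones, and
quantize their embeddings in affine space.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $Q_1,\ldots,Q_{N-2}$ be weighted homogeneous polynomials of degrees $d_r$,
in variables $x_1,\ldots,x_N$ of weights $w_i>0$, which define a surface $X$
with an isolated singularity. They are Casimir elements for the Jacobian
Poisson bracket on $S=\CC[x_1,\ldots,x_N]$, whose degree is
$a=\sum d_r-\sum w_i$. Kontsevich's construction \cite{K} deforms $S$ and
lifts the $Q_r$ to central elements. The quotient $A_\hbar$ by these elements
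is a quantization of the ring $A$ of functions on $X$. It is defined by
infinitely many integrals over configuration spaces.

Our aim is to identify $A_\hbar$ when $a>0$, that is, when $X$ is neither
a Kleinian nor a simple elliptic singularity. In this case $A$ is a ring of
automorphic forms. It therefore carries the Rankin--Cohen products $*_\kappa$
($\kappa\in\CC$) of Cohen, Manin and Zagier \cite{CMZ}, which describe the
composition of pseudodifferential operators on $\kappa$-densities. When $A$ is
the canonical ring of a curve, $*_0$ is the quantization of Enriquez and
Odesskii. They expected it to be isomorphic to $A_\hbar$ in genus $3,4,5$
(\cite{EO}, Section 6.3). We prove two results.

(1) Homogeneous star products on $A$ which are even to second order are
classified by a single number, and each of them is equivalent to some
$*_\kappa$ (Sections \ref{sect:class} and \ref{sect:pseudo}). Here $A$ need not
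be a complete intersection; it may be the canonical ring of any curve of genus
$\geq2$.

(2) The algebra $A_\hbar$ is equivalent to $(A[[\hbar]],*_\kappa)$ if and only if
$$
\Big(\kappa-\frac12\Big)^2=\frac{a^2+\sum_i w_i^2-\sum_r d_r^2}{24\,a^2}
$$
(Section \ref{sect:kont}). Moreover, for every $\kappa$, the product $*_\kappa$ is a quotient
of a quantization of $S$. For $\kappa=0$, this gives the quantization of the
morphism $S\to A$ asked for in \cite{EO}, Section 6.2.

In Section \ref{sect:example}, we specialize to canonical cones. The
expectation of \cite{EO} fails in each of the three genera. It also follows
that Kontsevich quantization is incompatible with unramified coverings of curves.

The model for (2) is Kontsevich's identification of the quantization of a
linear bracket and of its center, by the Duflo isomorphism (\cite{K},
Section 8, and \cite{S}). For weighted homogeneous hypersurfaces in $\CC^3$,
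Poisson cohomology was computed by Pichereau \cite{P}, and Etingof and Ginzburg
\cite{EG} studied the deformations, constructing explicit noncommutative ones
when $a=0$. We know of no earlier identification of $A_\hbar$ for $a>0$.

In Section \ref{sect:final}, we comment on the formula and indicate what
remains open.

\section{Poisson algebras associated with hyperbolic cones}

\subsection{} \label{sect:cones}

Let $A=\bigoplus_{k\in\QQ,\,k\geq0}A_k$ be a finitely generated normal graded
domain of dimension $2$, with $A_0=\CC$. Set $X=\operatorname{Spec}A$, and let
$X^0$ be the complement of the vertex; it is smooth. We call $X$ a
{\it hyperbolic cone} if it is equipped with a Poisson bracket of degree $1$,
nondegenerate on $X^0$. The canonical cone of a curve of genus $\geq2$ is an
example. So is each surface of the Introduction with $a>0$, once all degrees
are divided by $a$.

The degrees of $A$ generate a group $\frac1m\ZZ$, and the grading defines a
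faithful action of $\CC^\times$. The quotient $C=X^0/\CC^\times$ is a compact
orbifold curve. Let $E$ be the Euler vector field, so that $E(F)=kF$ for
$F\in A_k$. Define forms $\omega,\theta$ on $X^0$ by
$$
\{F,G\}\,\omega=dF\wedge dG,\qquad \theta=-\iota_E\omega .
$$
They have degree $-1$, so $d\theta=\omega$. The form $\theta$ has no zero and
$\theta(E)=0$. If $z$ is a local uniformizing coordinate on $C$, we therefore have
$\theta=\xi\,dz$, where $\xi$ is invertible of degree $-1$. Functions of degree
$k$ are locally of the form $f(z)\xi^{-k}$, and
\begin{equation} \label{bracket}
\{f\xi^{-k},h\xi^{-l}\}=(lf'h-kfh')\,\xi^{-k-l-1}.
\end{equation}
For a canonical cone, this is the bracket of \cite{EO}.

The map $F\mapsto F\theta$ identifies functions of degree $1$ with sections of
the canonical bundle $K$ of the orbifold $C$. So $K$ has positive degree, and
$C=\cH/\Gamma$, where $\cH$ is the unit disc and $\Gamma$ is a cocompact
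Fuchsian group. This is Dolgachev's description of $A$ as a ring of automorphic
forms \cite{D}. From now on, a {\it chart} on $C$ is a coordinate $z$ coming
from this uniformization, and centered so that the isotropy group acts by
rotations. Two charts are related by
\begin{equation} \label{change}
z_\beta=\gamma(z_\al),\qquad \xi_\beta=\xi_\al/\gamma'(z_\al),\qquad
\gamma\in\operatorname{Aut}(\cH).
\end{equation}

\subsection{Homogeneous vector fields}

Let $\cO_k$ and $\cT_k$ be the sheaves on $C$ of holomorphic functions and
vector fields of degree $k$ on $X^0$. Since $A$ is normal, $H^0(C,\cO_k)=A_k$.
Since $\cO_1=K$, Serre duality gives $H^1(C,\cO_k)=A_{1-k}^*$.

Cover $X^0$ by invariant open sets carrying $1$-forms $\nu_\al$ of degree $0$
with $\nu_\al(E)=1$; for instance, $\nu_\al=-d\xi_\al/\xi_\al$. The class
$$
\chi=[\nu_\beta-\nu_\al]\in H^1(C,K)
$$
does not depend on the $\nu_\al$. By (\ref{change}), it is a nonzero multiple of
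$c_1(K)$. So it is a basis of $H^1(C,K)$.

\begin{lemma} \label{lemma:H1}
We have $H^1(C,\cT_n)=0$ for each integer $n\geq3$. The map
$Y\mapsto\theta(Y)\theta$ induces an isomorphism $H^1(C,\cT_2)\to H^1(C,K)$.
\end{lemma}

{\em Proof.} The maps $F\mapsto FE$ and $Y\mapsto\theta(Y)$ form an exact
sequence $0\to\cO_n\to\cT_n\to\cO_{n-1}\to0$. The coherent sheaves $\cO_n$ have
no $H^2$, and no $H^1$ if $n\geq2$.
\hfill\qed\medskip

\subsection{Star products} \label{sect:star}

We give $\hbar$ the degree $-1$. A {\it star product} on $A$ will mean an
associative $\CC[[\hbar]]$-bilinear product on $A[[\hbar]]$, with unit $1$, of the
form
$$
F*G=FG+\sum_{n\geq1}\hbar^nC_n(F,G),\qquad C_n(A_k,A_l)\subset A_{k+l+n}.
$$
The $C_n$ are not assumed to be differential operators. We call $*$
{\it balanced} if $C_1=\frac12\{\,,\}$ and $C_2$ is symmetric. An
{\it equivalence} is an isomorphism $\operatorname{id}+\sum_{n\geq 1}\hbar^nT_n$,
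where $T_n$ has degree $n$. Setting $\hbar=1$, we get a complete filtered
algebra $(\prod_kA_k,*)$. For a canonical cone and a balanced product, it is a
quantization in the sense of \cite{EO}.

The functions $u^1=\sqrt{2\xi}$, $u^2=z\sqrt{2\xi}$ are local coordinates on
$X^0$, of degree $-\frac12$, and
$$
\omega=du^1\wedge du^2,\qquad\theta=\tfrac12(u^1du^2-u^2du^1).
$$
Under (\ref{change}), they are transformed by a constant matrix of
$SL_2(\CC)$. So the Moyal product in these coordinates is defined on all of
$X^0$, and induces a balanced star product on $A$ (see \cite{O,BTY}). Its term
of order $2$ is
$$
M_2(F,G)=\tfrac18(F_{11}G_{22}-2F_{12}G_{12}+F_{22}G_{11}),
$$
where the indices denote derivatives with respect to $u^1,u^2$.

\section{Classification of balanced star products} \label{sect:class}

\subsection{Symmetric cocycles}

Our invariant is a class in the Harrison cohomology of $A$; for the role of this
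cohomology in the quantization of singular varieties, see \cite{F}. All
Hochschild cocycles below vanish when an argument is $1$. For a linear map $D$
from a commutative algebra to a module, we set
$$
\delta D(F,G)=D(FG)-FD(G)-GD(F).
$$
Let $\phi:A\otimes A\to A$ be a symmetric cocycle of degree $n$. A
{\it primitive} of $\phi$ on an invariant open set $U\subset X^0$ is a linear
map $D:A\to\cO(U)$ of degree $n$, such that $\delta D=\phi$. Two primitives
differ by a derivation, that is, by a vector field on $U$.

\begin{lemma} \label{lemma:prim}
Primitives $D_\al$ exist on the sets of some covering of $X^0$. The class
$[\phi]=[D_\beta-D_\al]\in H^1(C,\cT_n)$ depends only on $\phi$, and is linear in $\phi$. It
vanishes if and only if $\phi=\delta D$ for some $D:A\to A$ of degree $n$.
\end{lemma}

{\em Proof.} Write $A=S/I$, where $S$ is a graded polynomial ring. The cocycle
$\phi$ defines a commutative square-zero extension $A\oplus\epsilon A$ of $A$.
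Lifting the generators, we get a morphism from $S$ to this extension. Its second
component is a map $\lambda:S\to A$ of degree $n$, such that
$\delta\lambda=\phi$. The restriction of $\lambda$ to $I$ is $S$-linear, so it
is a section of the normal bundle of $X^0$. On an invariant affine open set
$U_\al\subset X^0$, this section lifts to a derivation
$Z_\al:S\to\cO(U_\al)$ of degree $n$. Then $\lambda-Z_\al$ vanishes on $I$ and
is a primitive. Changing the primitives changes $(D_\beta-D_\al)$ by an
arbitrary coboundary. So $[\phi]$ is well defined, and it vanishes exactly when
there is a primitive on $X^0$. Such a primitive takes its values in $A$.
\hfill\qed\medskip

For a chart $z$, we set
$$
D^z(f\xi^{-k})=\frac{f''}{2k+1}\,\xi^{-k-2}\qquad(k\geq0).
$$
This operator is unchanged by rotations of $z$.

\begin{lemma} \label{lemma:psi}
The cocycle $\psi=\delta D^z$ does not depend on the chart. The isomorphism of
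Lemma \ref{lemma:H1} takes $[\psi]$ to $-\chi$.
\end{lemma}

{\em Proof.} In (\ref{change}), write $(z,\xi)$ for $(z_\al,\xi_\al)$ and set
$j=\gamma''/\gamma'$; then $j'=j^2/2$. If
$f(z)\xi^{-k}=\tilde f(z_\beta)\xi_\beta^{-k}$, then
$f=(\tilde f\circ\gamma)(\gamma')^k$, and
$$
f''=(\tilde f''\circ\gamma)(\gamma')^{k+2}+(2k+1)\big(jf'-\tfrac k2j^2f\big).
$$
So $D^{z_\beta}-D^{z_\al}$ is the vector field
$Y=-\xi^{-2}(j\pa_z-\frac12j^2E)$. This proves the first statement. Finally,
$\theta(Y)\theta=-j\,dz=-(\nu_\beta-\nu_\al)$, where $\nu_\al=-d\xi_\al/\xi_\al$.
\hfill\qed\medskip

\subsection{The invariant $\tau$}

If $*$ is balanced, then $C_2-M_2$ is a symmetric cocycle of degree $2$. Since
$[\psi]$ is a basis of $H^1(C,\cT_2)$, we may define $\tau(*)\in\CC$ by
$$
[C_2-M_2]=\tau(*)\,[\psi].
$$

\begin{prop} \label{prop:funct}
Let $p:X'\to X$ be a finite graded Poisson morphism of hyperbolic cones, and let
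$*$, $*'$ be balanced star products on $A$, $A'$. Assume that there is an algebra
morphism $p^*+\sum_{n\geq1}\hbar^n\Phi_n$ from $(A[[\hbar]],*)$ to
$(A'[[\hbar]],*')$, with $\Phi_n$ of degree $n$. Then $\tau(*)=\tau(*')$.
\end{prop}

{\em Proof.} The map $p:X'^0\to X^0$ is a Poisson map of symplectic surfaces, so
it is \'etale. It is compatible with $E$ and $\theta$, and induces an unramified
covering of orbifolds. So charts pull back to charts, and $p$ is compatible with
$M_2$ and $[\psi]$.

We view $A$ as a subring of $A'$. The identity of order $\hbar$ says that
$\Phi_1$ is a derivation. It extends to a vector field $Y$ on $X'^0$. The
symmetric part of the identity of order $\hbar^2$ is
$$
C_2(F,G)+\delta\Phi_2(F,G)=C'_2(F,G)+Y(F)Y(G)\qquad(F,G\in A),
$$
and $Y(F)Y(G)=\frac12\delta(Y^2)(F,G)$. Let $D_\al$, $D'_\al$ be primitives of
$C_2-M_2$, $C'_2-M_2$ on compatible coverings. Then
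$D'_\al+\frac12Y^2-\Phi_2-D_\al$ is a derivation on $A$, hence a local vector
field on $X'^0$. As $\frac12Y^2-\Phi_2$ does not depend on $\al$, we get
$[C'_2-M_2]=p^*[C_2-M_2]$.
\hfill\qed\medskip

\begin{thm} \label{thm:class}
Two balanced star products on a hyperbolic cone are equivalent if and only if
they have the same invariant $\tau$.
\end{thm}

{\em Proof.} The condition is necessary by Proposition \ref{prop:funct}. Assume
that $\tau(*)=\tau(*')$, and that $*$ and $*'$ agree modulo $\hbar^n$, where
$n\geq2$. Then $\phi=C'_n-C_n$ is a cocycle of degree $n$. Its symmetric part
$\phi^+$ is a cocycle, and its skew part $\phi^-$ is a biderivation.

We have $[\phi^+]=0$: this is the hypothesis if $n=2$, and it follows from Lemma
\ref{lemma:H1} if $n\geq3$. So $\phi^+=\delta D$, with $D:A\to A$ of degree $n$.
Transporting $*$ by $\operatorname{id}+\hbar^nD$ adds $\phi^+$ to $C_n$, and
does not change the lower terms.

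If $n=2$, then $\phi^-=0$. Let $n\geq3$, and let $\pi$ be the Poisson bivector.
Since $\pi$ has no zero on $X^0$, we have $\phi^-=b\pi$, with $b\in A_{n-1}$. Now
$$
L_{bE}\,\omega=-d(b\theta)=(n-2)b\omega ,
$$
so $L_{bE}\pi=-(n-2)b\pi$. The derivation $Y=-\frac{2b}{n-2}E$ of $A$ therefore
satisfies $\frac12L_Y\pi=\phi^-$. The map $\exp(\hbar^{n-1}Y)$ preserves the
commutative product. Transporting $*$ by this map adds $\frac12L_Y\pi$ to $C_n$,
and does not change the lower terms.

So an equivalence, congruent to the identity modulo $\hbar^{n-1}$, makes the
products agree modulo $\hbar^{n+1}$. The composition of these equivalences for
$n=2,3,\ldots$ converges.
\hfill\qed\medskip

\section{Quantization based on twisted pseudodifferential operators}
\label{sect:pseudo}

\subsection{The products $*_\kappa$ of \cite{CMZ}}

We recall the construction, as we need it for rational weights. Consider the
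algebra of series $\sum_kf_k(z)\pa^{-k}$, where $k\in\frac1m\ZZ$ is bounded
below, with the rule $\pa^{-k}f=\sum_{n\geq0}\binom{-k}nf^{(n)}\pa^{-k-n}$. Fix
$\kappa\in\CC$. The Lie algebra $\SL_2$ acts on $\kappa$-densities by the
operators
$$
\pa,\qquad z\pa+\kappa,\qquad z^2\pa+2\kappa z,
$$
and on our series by commutators with these operators. It acts on the functions
$f\xi^{-k}$ by taking $f$ to $f'$, $zf'+kf$ and $\rho_k(f)=z^2f'+2kzf$; this is the
infinitesimal form of (\ref{change}). We have
\begin{gather}
[z^2\pa+2\kappa z,f\pa^{-k}]=\rho_k(f)\pa^{-k}-k(k+1-2\kappa)f\pa^{-k-1},
\nonumber\\
\rho_k(f)^{(n)}=\rho_{k+n}(f^{(n)})+n(2k+n-1)f^{(n-1)}. \label{rho}
\end{gather}
It follows that for $k>0$, there is a unique equivariant map of the form
$$
\lift(f\xi^{-k})=\sum_{n\geq0}c_n(k)f^{(n)}\pa^{-k-n},\qquad c_0(k)=1,
$$
namely
$$
c_n(k)=(-1)^n\frac{(k)_n(k+1-2\kappa)_n}{n!\,(2k)_n},\qquad
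(k)_n=k(k+1)\cdots(k+n-1).
$$
If $F,G$ have degrees $k,l>0$, the equation
\begin{equation} \label{def:mu}
\lift(F)\lift(G)=\sum_{n\geq0}\lift\big(\mu_n(F,G)\big)
\end{equation}
determines functions $\mu_n(F,G)$ of degree $k+l+n$. The $\mu_n$ are
$\SL_2$-equivariant bidifferential operators in $z$, that is, multiples of the
Rankin--Cohen brackets. The changes of $(z,\xi^{1/m})$ given by (\ref{change}) form
the connected $m$-fold covering group of $\operatorname{Aut}(\cH)$, so the $\mu_n$
do not depend on the chart. Taking $1$ as the unit, we get a star product
$*_\kappa=\sum_n\hbar^n\mu_n$ on $A$.

We set $B^\kappa=(\prod_kA_k,*_\kappa)$. For a canonical cone, $B^0$ is the
algebra of regular pseudodifferential operators on $C$ constructed in
\cite{EO} (see Propositions 4.1 and 4.2 of that paper).

\subsection{Their invariant}

\begin{prop} \label{prop:RC}
The product $*_\kappa$ is balanced, and
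$$
\tau(*_\kappa)=\frac1{32}-\frac12\Big(\kappa-\frac12\Big)^2 .
$$
So each balanced star product is equivalent to some $*_\kappa$, and $\kappa$ is
unique up to $\kappa\mapsto1-\kappa$.
\end{prop}

{\em Proof.} Set $s=\kappa-\frac12$ and $t=\frac1{32}-\frac12s^2$. Then
$c_1(k)=s-\frac k2$ and
$$
c_2(k)=\frac{(k+1)(k-2s)(k+1-2s)}{4(2k+1)}
=\frac{k^2}8+\frac{3k}{16}-\frac{sk}2+c-\frac t{2k+1},
$$
where $c$ does not depend on $k$. Let $F=f\xi^{-k}$ and $G=h\xi^{-l}$, with
$k,l>0$. The coefficient of $\pa^{-k-l-1}$ in (\ref{def:mu}) gives
$\mu_1(F,G)=\frac12(lf'h-kfh')\xi^{-k-l-1}$, which is $\frac12\{F,G\}$.

We claim that $\mu_2=M_2+t\psi$. Each of $\mu_2$, $M_2$, $\psi$ is equivariant.
By invariance under translations and dilations, its value on $(F,G)$ is
$$
(e_0f''h+e_1f'h'+e_2fh'')\,\xi^{-k-l-2},
$$
with constant $e_i$. By (\ref{rho}), we also have
$(2k+1)e_0+le_1=ke_1+(2l+1)e_2=0$. So it suffices to compare the coefficients
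$e_0$.

For $\psi$, we have $e_0=\frac1{2k+2l+1}-\frac1{2k+1}$. For $M_2$, we take $h=1$.
Then $G$ depends only on $u^1$, so $M_2(F,G)=\frac18F_{22}G_{11}$ and
$e_0=l(2l+1)/16$. For $\mu_2$, equation (\ref{def:mu}) gives
\begin{align*}
e_0&=c_2(k)-c_2(k+l)-\frac l2\,c_1(k+l+1)\\
&=\frac{l(2l+1)}{16}+t\Big(\frac1{2k+2l+1}-\frac1{2k+1}\Big).
\end{align*}
This proves the claim, so $\mu_2$ is symmetric and $\tau(*_\kappa)=t$. The last
statement follows from Theorem \ref{thm:class}.
\hfill\qed\medskip

\section{Kontsevich quantization} \label{sect:kont}

\subsection{Statement of the result} \label{sect:statement}

We return to the complete intersection $A=S/(Q_1,\ldots,Q_{N-2})$ of the
Introduction, with the bracket
$$
\{F,G\}=\frac{dF\wedge dG\wedge dQ_1\wedge\cdots\wedge dQ_{N-2}}
{dx_1\wedge\cdots\wedge dx_N}.
$$
We assume $a>0$ and divide all degrees by $a$, so that
$\sum d_r-\sum w_i=1$. As the singularity is isolated, $A$ is normal and the
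bracket is nondegenerate on $X^0$. So $X$ is a hyperbolic cone. With these
normalized degrees, we set
$$
\Sigma=\sum_rd_r^2-\sum_iw_i^2 .
$$
In this section, $\pi^{ij}=\{x_i,x_j\}$, repeated indices $i,j,k,l$ are summed from $1$ to $N$,
and $F_i,F_{ij}$ denote derivatives of a function $F$ with respect to the variables
$x$. We use the following two facts.

\medskip
(K1) Kontsevich's product $\star$ on $S[[\hbar]]$ (\cite{K}, Section 2) is
given by bidifferential operators. Its term of order $n$ is a contraction of
derivatives of $n$ copies of $\pi$, so it has degree $n$. We apply it to $\pi/2$; then
$F\star G=FG+\frac\hbar2\{F,G\}+\hbar^2K_2(F,G)+O(\hbar^3)$, where
\begin{align*}
K_2(F,G)={}&\tfrac18\pi^{ij}\pi^{kl}F_{ik}G_{jl}
+\tfrac1{12}\pi^{ij}(\pa_j\pi^{kl})(F_{ik}G_l-F_kG_{il})\\
&-\tfrac1{24}(\pa_l\pi^{ij})(\pa_j\pi^{kl})F_iG_k
\end{align*}
is symmetric. See the introduction of \cite{BK}; in the formula displayed at the
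beginning of \cite{K}, the last term has been removed by an equivalence.

(K2) The tangent map of the formality morphism (\cite{K}, Section 8) takes a
homogeneous Casimir element $Q$ to a central element $\widehat Q$ of the same
degree, and $\widehat Q=Q+O(\hbar^3)$. Indeed, since loops and double edges are
excluded, no graph contributes at order $\hbar$, and the only graph at order
$\hbar^2$ is the wheel with two spokes pointing to $Q$. Its weight is zero
\cite{S}.
\medskip

Set $A_\hbar=(S[[\hbar]],\star)/(\widehat Q_1,\ldots,\widehat Q_{N-2})$. The
$\widehat Q_r$ are central and lift a regular sequence, so $A_\hbar$ is a flat
deformation of $A$. A graded linear section $\varsigma:A\to S$ identifies it with
$A[[\hbar]]$, equipped with a star product $*_{\rm K}$.

\begin{thm} \label{thm:main}
The product $*_{\rm K}$ is balanced, and $\tau(*_{\rm K})=(2\Sigma+1)/96$. It is
equivalent to $*_\kappa$ if and only if
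$$
\Big(\kappa-\frac12\Big)^2=\frac{1-\Sigma}{24}.
$$
\end{thm}

\begin{remark}
The algebra $A_\hbar$ does not depend on the choice of homogeneous central lifts
of the $Q_r$. Indeed, any homogeneous central element of positive degree maps to
zero in $A_\hbar$: otherwise its leading term would be a nonconstant Casimir
element of $A$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}} \label{sect:proof}

The second statement follows from the first, by Theorem \ref{thm:class} and
Proposition \ref{prop:RC}. To prove the first, we construct local primitives,
compute their differences, and evaluate the resulting class in $H^1(C,K)$.

\medskip
{\it (a) Multiplication by a Casimir element.} Let $Q$ be one of the $Q_r$.
Differentiating $\pi^{kl}Q_k=0$, we get $(\pa_j\pi^{kl})Q_k=-\pi^{kl}Q_{jk}$. After
renaming indices, this gives
\begin{gather*}
\pi^{ij}(\pa_j\pi^{kl})Q_kG_{il}=\pi^{ij}\pi^{kl}Q_{ik}G_{jl},\\
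(\pa_l\pi^{ij})(\pa_j\pi^{kl})Q_iG_k=\pi^{ij}(\pa_j\pi^{kl})Q_{ik}G_l .
\end{gather*}
Since $\frac18-\frac1{12}=\frac1{12}-\frac1{24}=\frac1{24}$, we obtain
\begin{equation} \label{L}
K_2(Q_r,G)=L_r(G),\qquad L_r(G):=\tfrac1{24}\,Q_{r,ik}\{x_i,\{x_k,G\}\}.
\end{equation}
In particular, $L_r$ restricts to a differential operator on $X$.

\medskip
{\it (b) Local primitives.} For each subset $\al\subset\{1,\ldots,N\}$ with $N-2$
elements, let $U_\al\subset X^0$ be the set where
$\det(\pa Q_r/\pa x_i)_{i\in\al}\neq0$. These invariant open sets cover $X^0$. The
two variables $x_i$, $i\notin\al$, are local coordinates on $U_\al$. Near a point
of $U_\al$, we extend $u^p$ ($p=1,2$) to a function $u^p_\al$ on $\CC^N$ depending
only on these two variables. Then $(u^1_\al,u^2_\al,Q_1,\ldots,Q_{N-2})$ is a
system of homogeneous local coordinates on $\CC^N$.

For germs $F,G$ of functions on $\CC^N$, set
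$$
\Delta(F,G)=K_2(F,G)|_X-M_2(F|_X,G|_X).
$$
Restriction to $X$ is a Poisson map, so $\Delta$ is a symmetric cocycle. There
is a unique differential operator $\cD_\al$, from germs on $\CC^N$ to germs on
$X$, such that
\begin{equation} \label{cD}
\delta\cD_\al=\Delta,\qquad\cD_\al(u^p_\al)=0,\qquad\cD_\al(Q_r)=0 .
\end{equation}
Indeed, the extension defined by $\Delta$ splits over the ring of polynomials
in our coordinates, so (\ref{cD}) has a unique solution on this ring. Its
commutator with a coordinate $y$ is $\Delta(y,\cdot)$, which has order $\leq2$. So
this solution is a differential operator of order $\leq3$, and (\ref{cD}) extends
to all germs. By uniqueness, $\cD_\al$ has degree $2$ and is unchanged by linear
substitutions of $(u^1,u^2)$. It is therefore defined along all of $U_\al$.

By (\ref{cD}), the map $F\mapsto F|_X-\hbar^2\cD_\al(F)$ is a morphism modulo
$\hbar^3$ from $(S[[\hbar]],\star)$ to the Moyal algebra of $U_\al$. By (K2), it
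kills the $\widehat Q_r$, so it factors through $A_\hbar$. Hence the terms of
$*_{\rm K}$ satisfy
$$
C_1=\tfrac12\{\,,\},\qquad C_2-M_2=\delta(\cD_\al\circ\varsigma).
$$
So $*_{\rm K}$ is balanced. The derivation $Y_{\al\beta}=\cD_\beta-\cD_\al$ kills the
$Q_r$, so it is a vector field on $U_\al\cap U_\beta$, and
$[C_2-M_2]=[Y_{\al\beta}]$.

\medskip
{\it (c) The cocycle $Y_{\al\beta}$.} Write
$u^p_\beta=u^p_\al-\sum_rQ_rV^p_r$, and set $v^p_r=V^p_r|_X$. By (\ref{cD}) and
(\ref{L}), we have $\cD_\al(Q_rV)=L_r(V|_X)$ for each germ $V$. So
\begin{equation} \label{Y}
Y_{\al\beta}(u^p)=-\cD_\al(u^p_\beta)=\sum_rL_r(v^p_r).
\end{equation}

Let $P_\al$ be the restriction to $X$ of the Jacobian matrix of $x$ with respect
to $(u^1_\al,u^2_\al,Q_1,\ldots,Q_{N-2})$, and let $\Theta_\al=P_\al^{-1}dP_\al$.
The first two columns of $P_\al$ are the tangent vectors $\pa x/\pa u^p$, and the
last $N-2$ rows of $P_\al^{-1}$ are the gradients of the $Q_r$. We have
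$$
P_\beta=P_\al(1+v),
$$
where $v$ is the $N\times N$ matrix whose only nonzero block is the upper right block
$(v^p_r)$. Differentiating $Q_{r,i}\,\pa x_i/\pa u^p=0$ along $X$, we see that
the lower left block of $\Theta_\al$ has entries $-Q_{r,ik}(\pa x_i/\pa u^p)dx_k$.
So
\begin{equation} \label{trace}
\tr(\Theta_\al\wedge dv)=-\sum_{r,p}Q_{r,ik}\frac{\pa x_i}{\pa u^p}\,
dx_k\wedge dv^p_r .
\end{equation}

\medskip
{\it (d) Integration by parts.} We have
$\{x_i,Q_{r,ik}\}=\pi^{ij}Q_{r,ijk}=0$, so
$24L_r(G)\,\omega=dx_i\wedge d(Q_{r,ik}\{x_k,G\})$ on $X^0$. For local functions
$u,G$, it follows that
$$
24\,uL_r(G)\,\omega=Q_{r,ik}\{u,x_i\}\,dx_k\wedge dG
-d\big(u\,Q_{r,ik}\{x_k,G\}\,dx_i\big).
$$
Now $\{u^1,\cdot\}=\pa/\pa u^2$, $\{u^2,\cdot\}=-\pa/\pa u^1$ and
$2\theta(Y)=u^1Y(u^2)-u^2Y(u^1)$. By (\ref{Y}) and (\ref{trace}), we get
\begin{equation} \label{parts}
48\,\theta(Y_{\al\beta})\,\omega=-\tr(\Theta_\al\wedge dv)-d\eta_{\al\beta},
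\end{equation}
where
$$
\eta_{\al\beta}=\sum_rQ_{r,ik}\big(u^1\{x_k,v^2_r\}-u^2\{x_k,v^1_r\}\big)dx_i .
$$
This form is invariant under $SL_2(\CC)$, so it is defined on $U_\al\cap U_\beta$.
It has degree $0$, because $v^p_r$ has degree $-\frac12-d_r$. The $v^p_r$ are
additive on triple intersections, so $(\eta_{\al\beta})$ is a cocycle.

We contract (\ref{parts}) with $E$. We have
$\iota_Ed\eta_{\al\beta}=-d(\eta_{\al\beta}(E))$, where $(\eta_{\al\beta}(E))$ is a
cocycle of functions on $C$. Since $C$ is compact, the map
$d:H^1(C,\cO)\to H^1(C,K)$ is zero. Therefore
\begin{equation} \label{class}
48\,[\theta(Y_{\al\beta})\theta]=[\iota_E\tr(\Theta_\al\wedge dv)]
\quad\text{in }H^1(C,K).
\end{equation}

\medskip
{\it (e) Evaluation of the class.} We use a transgression of the kind that occurs
in Bott's residue formula \cite{B}. Set
$$
W=\operatorname{diag}(w_1,\ldots,w_N),\quad
\Lambda=\operatorname{diag}(-\tfrac12,-\tfrac12,d_1,\ldots,d_{N-2}),\quad
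W_\al=P_\al^{-1}WP_\al .
$$
By homogeneity, $E(P_\al)=WP_\al-P_\al\Lambda$ and $E(v)=\Lambda v-v\Lambda$. So
$\Theta_\al(E)=W_\al-\Lambda$. Consider the $1$-form of degree $0$
$$
\sigma_\al=\tr\big((W_\al+\Lambda)\Theta_\al\big).
$$
Linear substitutions of $(u^1,u^2)$ commute with $\Lambda$, so $\sigma_\al$ is
defined on all of $U_\al$. We have
$$
\sigma_\al(E)=\tr W^2-\tr\Lambda^2=-\big(\Sigma+\tfrac12\big).
$$
By the definition of $\chi$, this implies
$[\sigma_\beta-\sigma_\al]=-(\Sigma+\frac12)\chi$.

On the other hand, the block form of $v$ gives
\begin{gather*}
W_\beta=(1-v)W_\al(1+v),\qquad\Theta_\beta=(1-v)\Theta_\al(1+v)+dv,\\
(1+v)\Lambda(1-v)=\Lambda-E(v),\qquad\tr(\Lambda\,dv)=0 .
\end{gather*}
Hence
$$
\sigma_\beta-\sigma_\al=\tr(W_\al\,dv)-\tr(E(v)\Theta_\al)
=\iota_E\tr(\Theta_\al\wedge dv).
$$
By (\ref{class}), we get
$48[\theta(Y_{\al\beta})\theta]=-(\Sigma+\frac12)\chi$. Lemma \ref{lemma:psi} now
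gives $\tau(*_{\rm K})=(\Sigma+\frac12)/48$, which proves Theorem \ref{thm:main}.
\hfill\qed\medskip

\subsection{Quantization of the morphism $S\to A$}

\begin{thm} \label{thm:morphism}
For each $\kappa\in\CC$, there are a homogeneous star product on $S$ quantizing
the Jacobian bracket, and central lifts of the $Q_r$, such that the quotient by
these lifts is equivalent to $(A[[\hbar]],*_\kappa)$.
\end{thm}

{\em Proof.} As in Lemma \ref{lemma:prim}, choose $\lambda:S\to A$ of degree $2$
with $\delta\lambda=\psi$. Let $R_r\in S$ be a lift of $\lambda(Q_r)$, of degree
$d_r+2$. For $t\in\CC$, we apply Kontsevich's construction to the Jacobian
bracket of the polynomials $Q_r+t\hbar^2R_r$. The product on $S[[\hbar]]$ is
unchanged modulo $\hbar^3$, and the central elements become
$Q_r+t\hbar^2R_r+O(\hbar^3)$.

Refine the covering so that each $U_\al$ carries a chart $z_\al$. Then
$\lambda-D^{z_\al}$ is a derivation from $S$ to $\cO(U_\al)$, which takes $Q_r$ to
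$R_r|_X$. So step (b) of Section \ref{sect:proof} applies to the new quotient,
with $\cD_\al+t(\lambda-D^{z_\al})$ in place of $\cD_\al$. This quotient is
therefore balanced, and its class is $[Y_{\al\beta}]-t[\psi]$. Its invariant
$\tau(*_{\rm K})-t$ takes every complex value as $t$ varies, and Theorem
\ref{thm:class} applies.
\hfill\qed\medskip

\section{Explicit examples} \label{sect:example}

\subsection{Canonical cones of genus $3,4,5$}

Let $C$ be a smooth canonical curve which is a complete intersection. Then $N=g$,
all weights are $1$, and the degrees are $(4)$, $(2,3)$ or $(2,2,2)$. The ring $A$ is
the canonical ring of $C$, with the bracket (\ref{bracket}).

\begin{thm} \label{thm:canonical}
The Kontsevich quantization $(\prod_kA_k,*_{\rm K})$ is isomorphic to $B^\kappa$ as a
$\CC$-algebra if and only if
$$
\kappa=\frac12\pm\frac i{\sqrt{g-1}} .
$$
In particular, it is not isomorphic to the algebra $B^0$ of \cite{EO}. The
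latter is a quotient of another quantization of $S$.
\end{thm}

{\em Proof.} For $g=3,4,5$, we have $\Sigma=13,9,7$, so
$(1-\Sigma)/24=-1/(g-1)$. Theorem \ref{thm:main} gives the isomorphism for the
stated values of $\kappa$.

Conversely, let $\Phi$ be an isomorphism with $B^\kappa$. Both algebras are local.
Since $A$ is generated by $A_1$, their filtrations are given by the powers of the
maximal ideals. So $\Phi=\sum_{n\geq0}\Phi_n$, where $\Phi_n$ has degree $n$ and
$\Phi_0$ is a graded Poisson automorphism of $A$. Proposition \ref{prop:funct},
applied to $\sum\hbar^n\Phi_n$, gives $\tau(*_{\rm K})=\tau(*_\kappa)$, which
determines $(\kappa-\frac12)^2$. The last statement is the case $\kappa=0$ of Theorem
\ref{thm:morphism}.
\hfill\qed\medskip

\subsection{Unramified coverings}

Let $q_1,q_2,q_3$ be general quadratic forms in $x_1,x_2,x_3$. The equations
$$
q_1=x_4^2,\qquad q_2=x_4x_5,\qquad q_3=x_5^2
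$$
define a canonical cone $X'$ of genus $5$. The involution
$(x_4,x_5)\mapsto(-x_4,-x_5)$ preserves the bracket and acts freely on $X'^0$. The
quotient is the canonical cone $X$ of genus $3$ with equation $q_1q_3=q_2^2$. We
scale this equation so that $A\to A'$ is a Poisson morphism.

This morphism is compatible with each $*_\kappa$. On the other hand, the
Kontsevich quantizations of $A$ and $A'$ have invariants $9/32$ and $5/32$. By
Proposition \ref{prop:funct}, no homogeneous morphism $A_\hbar\to A'_\hbar$
quantizes $A\to A'$.

\subsection{Other cones}

For the cone over a smooth plane curve of degree $d\geq4$, Theorem \ref{thm:main}
gives
$$
\Big(\kappa-\frac12\Big)^2=-\frac{d-2}{4(d-3)^2}.
$$
For the singularity $x_1^2+x_2^3+x_3^7=0$, whose ring is that of the automorphic
forms of the triangle group $(2,3,7)$, it gives
$(\kappa-\frac12)^2=-545/12$.

\section{Concluding remarks} \label{sect:final}

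\subsection{Relation with the Duflo isomorphism}

The nilpotent cone of $\SL_2$ has $a=-1$, so it is not covered by our proof. Our
formula nevertheless gives $\Sigma=1$ and $\kappa=\frac12$. This agrees with the
known answer, since the Duflo image of the quadratic Casimir element acts by zero
on half-densities.

\subsection{Differential star products}

Assume that the term $C_2$ of a balanced product is a bidifferential operator on
$X^0$. As in step (b) of Section \ref{sect:proof}, the condition $D(u^p)=0$ then
selects a global primitive of $C_2-M_2$, so $\tau=0$. When all weights are equal, we
have $\Sigma>0$, so $*_{\rm K}$ is not equivalent to any balanced bidifferential
product on $X^0$. This is an analogue of the obstruction found in \cite{CGR} for
semisimple Lie algebras.

\subsection{Higher genus}

The number $\Sigma$ can be read from the Hilbert series: as $t\to0$,
$$
\sum_k\dim(A_k)\,e^{-kt}=\text{const}\cdot t^{-2}e^{-t/2}
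\Big(1+\frac\Sigma{24}\,t^2+\cdots\Big).
$$
So $A_\hbar$ does not depend on the presentation of $A$ as a weighted homogeneous
complete intersection. For the canonical ring of any curve of genus $g\geq2$,
this expansion holds with $\Sigma=1+24/(g-1)$. The algebra $B^\kappa$ with
$\kappa=\frac12+i/\sqrt{g-1}$ is thus a natural continuation of Kontsevich
quantization to all genera. We do not settle the other question of \cite{EO},
Section 6.2, namely whether for $g\geq6$ the bracket of the canonical cone
extends to a Poisson bracket on the symmetric algebra of $H^0(C,K)$.

\begin{thebibliography}{CMZ}

\bibitem[BTY]{BTY} P. Bieliavsky, X. Tang, Y. Yao, {\it Rankin--Cohen brackets and
formal quantization}, Adv. Math. 212 (2007), 293--314.

\bibitem[B]{B} R. Bott, {\it A residue formula for holomorphic vector-fields},
J. Differential Geom. 1 (1967), 311--330.

\bibitem[BK]{BK} R. Buring, A. V. Kiselev, {\it The expansion $\star$ mod
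$\bar o(\hbar^4)$ and computer-assisted proof schemes in the Kontsevich
deformation quantization}, arXiv:1702.00681.

\bibitem[CGR]{CGR} M. Cahen, S. Gutt, J. Rawnsley, {\it On tangential star products
for the coadjoint Poisson structure}, Comm. Math. Phys. 180 (1996), 99--108.

\bibitem[CMZ]{CMZ} P. B. Cohen, Yu. Manin, D. Zagier, {\it Automorphic
pseudodifferential operators}, in: Algebraic aspects of integrable systems,
Birkh\"auser, 1997, 17--47.

\bibitem[D]{D} I. Dolgachev, {\it On the link space of a Gorenstein
quasihomogeneous surface singularity}, Math. Ann. 265 (1983), 529--540.

\bibitem[EO]{EO} B. Enriquez, A. Odesskii, {\it Quantization of canonical cones of
algebraic curves}, arXiv:math/0112148.

\bibitem[EG]{EG} P. Etingof, V. Ginzburg, {\it Noncommutative del Pezzo surfaces and
Calabi--Yau algebras}, J. Eur. Math. Soc. 12 (2010), 1371--1416.

\bibitem[F]{F} C. Fr{\o}nsdal, {\it Quantization on curves}, with an appendix by
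M. Kontsevich, arXiv:math-ph/0507021.

\bibitem[K]{K} M. Kontsevich, {\it Deformation quantization of Poisson manifolds},
Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[O]{O} V. Ovsienko, {\it Exotic deformation quantization}, J. Differential
Geom. 45 (1997), 390--406.

\bibitem[P]{P} A. Pichereau, {\it Poisson (co)homology and isolated singularities},
arXiv:math/0511201.

\bibitem[S]{S} B. Shoikhet, {\it Vanishing of the Kontsevich integrals of the
wheels}, arXiv:math/0007080.

\end{thebibliography}

\end{document}
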